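\documentclass[12pt, oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\uC}{\underline{\mathbb{C}}}
\newcommand{\Gam}[1]{\Gamma_{#1}^{\mathbb{C}}}
\newcommand{\Fib}[1]{B\overline{\Gamma}{}_{#1}^{\mathbb{C}}}
\newcommand{\BGL}[1]{B\mathrm{GL}(#1,\mathbb{C})}

\title[Complex structures on open $8$-manifolds]{On the obstruction to complex structures on open $8$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Work of Gromov and Adachi from the 1970s shows that every almost complex structure on an open manifold of dimension at most $6$ can be deformed to an integrable one. Samuelsen reached dimension $8$ in 2025, by constructing new holomorphic foliations and using them to study the integral homology of Haefliger's classifying space. We give a simpler proof of this theorem, in which no foliation is constructed.

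The only obstruction has three coefficients, and evaluating it on four standard vector bundles shows that all three are zero. We also give a short, separate proof of Samuelsen's theorem on the homology of $B\Gam{n}$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A smooth manifold $M$ is made almost complex by choosing an endomorphism $J$ of $TM$ with $J^2=-\mathrm{Id}$, which turns $TM$ into a complex vector bundle. A holomorphic atlas provides such a $J$, and in that case $J$ is called integrable.

One would like to know which homotopy classes of almost complex structures have an integrable member. We consider this question when $M$ is open, meaning that it has no boundary and none of its components is compact. The expected answer is the following (see \cite{Samuelsen}).

\begin{conjecture}
On an open manifold, every homotopy class of almost complex structures contains an integrable one.
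\end{conjecture}

Gromov \cite{Gromov} settled dimension $4$, Adachi \cite{Adachi2} dimension $6$, and Samuelsen \cite{Samuelsen} dimension $8$. Our purpose is to give a simpler proof of the last result.

\begin{theorem}[Samuelsen]\label{Main}
Every almost complex structure on an open manifold of dimension at most $8$ is homotopic to an integrable one. In particular, such a manifold has a complex analytic structure exactly when it has an almost complex structure.
\end{theorem}

The proof rests on two classical theorems, which are also the starting point of \cite{Samuelsen}. Write $\Gam{n}$ for the groupoid of germs of biholomorphisms between open subsets of $\C^n$, with its sheaf topology. Taking derivatives gives a map $Bd$ from the classifying space $B\Gam{n}$ to $\BGL{n}$. We regard $Bd$ as a fibration, with fiber $\Fib{n}$. Call a complex vector bundle of rank $n$ over $X$ \emph{liftable} if its classifying map $f$ admits a lift as in the diagram
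\begin{center}
\begin{tikzcd}
 & B\Gam{n} \arrow[d, "Bd"] \\
X \arrow[ur, dashed] \arrow[r, "f"'] & \BGL{n}.
\end{tikzcd}
\end{center}

\begin{theorem}[Haefliger's Theorem \cite{Haefliger, Landweber}]\label{Haef}
An almost complex structure $J$ on an open manifold $M$ is homotopic to an integrable one if and only if the complex vector bundle $(TM,J)$ is liftable.
\end{theorem}

\begin{theorem}[The Connectivity Theorem]\label{Conn}
For every $n\geq 1$, the space $\Fib{n}$ is $n$-connected.
\end{theorem}

\noindent
Landweber \cite{Landweber} proved $(n-1)$-connectivity, and Adachi \cite{Adachi1, Adachi2} obtained the last degree; see also \cite[\S 7]{JL}. Since the obstructions to lifting lie in the groups $H^{i+1}(X;\pi_i(\Fib{n}))$, it follows that
\begin{equation}\label{LowDim}
\text{every bundle of rank $n$ over a CW complex of dimension $\leq n+1$ is liftable.}
\end{equation}
This is enough for open manifolds of dimension at most $6$. Dimension $8$ requires an improvement by one when $n=4$.

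\begin{theorem}[The Lifting Theorem]\label{Lift}
Every complex vector bundle of rank $4$ over a CW complex of dimension at most $6$ is liftable.
\end{theorem}

Samuelsen obtains this from the next theorem, whose rational version is due to Hurder \cite{Hurder}.

\begin{theorem}[The Homology Surjection Theorem \cite{Samuelsen}]\label{Surj}
For $i\leq 2n$, the homomorphism $Bd_*\colon H_i(B\Gam{n};\Z)\to H_i(\BGL{n};\Z)$ is onto.
\end{theorem}

\noindent
The proof in \cite{Samuelsen} foliates $\CP^k\times\C$ by curves, using a general position argument for globally generated bundles. It then analyzes a matrix of Chern numbers indexed by partitions.

We prove Theorem \ref{Lift} without Theorem \ref{Surj} and without either of these steps. From \cite{Samuelsen} we keep the reduction to a primary obstruction, the plan of detecting it by Chern numbers, and the device of comparing two characteristic numbers that differ by one. Our contribution is the observation that the necessary examples are already available. Two come from applying \eqref{LowDim} in ranks $3$ and $1$, and the other two are the tangent bundles of $\CP^3\times\C$ and $\CP^4$.

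Sections \ref{Examples} and \ref{ProofLift} carry this out. Section \ref{Homology}, which is not needed for Theorem \ref{Main}, gives a short proof of Theorem \ref{Surj} for all $n$. First we recall how the main theorem follows from the Lifting Theorem.

\begin{proof}[Proof of Theorem \ref{Main}]
Let $(M,J)$ be an open almost complex manifold of dimension $2n\leq 8$. Being open, $M$ has the homotopy type of a CW complex of dimension at most $2n-1$ \cite[\S 1]{Phillips}. The Schubert cells of $\BGL{n}$ all have even dimension, so the classifying map of $(TM,J)$ can be deformed into the $(2n-2)$-skeleton. Over this skeleton the universal bundle is liftable, by \eqref{LowDim} if $n\leq 3$ and by Theorem \ref{Lift} if $n=4$. Hence $(TM,J)$ is liftable, and Theorem \ref{Haef} applies.
\end{proof}

\section{Examples of liftable bundles}\label{Examples}

\noindent
A $\Gam{n}$-structure on $X$ is given by an open cover $\{U_i\}$ and continuous maps $\gamma_{ij}\colon U_i\cap U_j\to\Gam{n}$ with $\gamma_{ij}\gamma_{jk}=\gamma_{ik}$. The derivatives $d\gamma_{ij}$ are the transition functions of its normal bundle. Since $B\Gam{n}$ classifies these structures \cite{Haefliger}, a bundle is liftable precisely when it is isomorphic to such a normal bundle.

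\begin{lemma}\label{Closure}
Tangent bundles of complex manifolds are liftable. Pullbacks of liftable bundles are liftable. If $E\to X$ and $F\to Y$ are liftable bundles over manifolds, then so is $E\times F\to X\times Y$.
\end{lemma}

\begin{proof}
Use, respectively, the cocycle of coordinate changes of a holomorphic atlas, the pullback of a cocycle, and the product of two cocycles.
\end{proof}

Let $H$ denote the hyperplane bundle on a projective space and $\uC$ the trivial line bundle. Over $\CP^2\times\CP^1$ we define
\[
E_1=(H\oplus\uC\oplus\uC)\times H,\qquad E_2=(H\oplus H\oplus\uC)\times H,
\]
and over $\CP^3$, viewed as $\CP^3\times\{0\}$ and as a hyperplane in $\CP^4$, we define
\[
E_3=T(\CP^3\times\C)|_{\CP^3},\qquad E_4=T\CP^4|_{\CP^3}.
\]

\begin{lemma}\label{Four}
The rank $4$ bundles $E_1,E_2,E_3,E_4$ are liftable.
\end{lemma}

\begin{proof}
By \eqref{LowDim}, every rank $3$ bundle over $\CP^2$ and every line bundle over $\CP^1$ is liftable. So $E_1$ and $E_2$ are products of liftable bundles. The bundles $E_3$ and $E_4$ are restrictions of tangent bundles of complex manifolds. Now apply Lemma \ref{Closure}.
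\end{proof}

Put $s_3=c_1^3-3c_1c_2+3c_3$, the sum of the cubes of the Chern roots. Let $x$ and $y$ be the hyperplane classes of the two factors of $\CP^2\times\CP^1$, and let $h$ be that of $\CP^3$. Since $T\CP^k$ has total Chern class $c(H)^{k+1}$ \cite[\S 14]{MS}, the Chern numbers of our bundles are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|ccc}
 & \text{total Chern class} & c_1c_2 & c_3 & s_3\\ \hline
E_1 & (1+x)(1+y)   & 1  & 0  & 0\\
E_2 & (1+x)^2(1+y) & 5  & 1  & 0\\
E_3 & (1+h)^4      & 24 & 4  & 4\\
E_4 & (1+h)^5      & 50 & 10 & 5
\end{array}
\]

\section{Proof of the lifting theorem}\label{ProofLift}

\noindent
We use the primary obstruction in its standard form \cite[Chapter VI]{Whitehead}. A fibration with $4$-connected fiber $F$ over a simply connected CW complex $B$ determines a class $o\in H^6(B;\pi_5(F))$ with this property: a map $f$ from a CW complex of dimension at most $6$ to $B$ lifts if and only if $f^*o=0$.

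\begin{proof}[Proof of Theorem \ref{Lift}]
By Theorem \ref{Conn}, the fibration $B\Gam{4}\to\BGL{4}$ has such a class $o\in H^6(\BGL{4};G)$, where $G=\pi_5(\Fib{4})$. It suffices to show that $o=0$.

The integral homology of $\BGL{4}$ is free of finite rank in each degree, and $c_1c_2,\ c_3,\ s_3$ form a basis of $H^6(\BGL{4};\Z)$. Therefore
\[
o=c_1c_2\otimes\alpha+c_3\otimes\beta+s_3\otimes\gamma
\qquad\text{for some }\alpha,\beta,\gamma\in G.
\]
By Lemma \ref{Four}, $o$ pulls back to zero under the classifying map of each $E_i$. Evaluating on fundamental classes and reading off the table, we find
\[
\alpha=0,\qquad 5\alpha+\beta=0,\qquad 24\alpha+4\beta+4\gamma=0,\qquad 50\alpha+10\beta+5\gamma=0.
\]
The first two equations give $\alpha=\beta=0$. The last two then give $4\gamma=5\gamma=0$, so $\gamma=0$.
\end{proof}

This completes the proof of Theorem \ref{Main}.

\section{Application to the homology of $B\Gam{n}$}\label{Homology}

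\noindent
The comparison of $\CP^k$ with a hyperplane in $\CP^{k+1}$ also proves Theorem \ref{Surj}. Here the rank has to be lowered from $k+1$ to $k$, which we do with one linear flow. Such flows are classical examples in the subject; see Bott \cite{Bott}.

\begin{lemma}\label{Flow}
For $k\geq 1$ and $m\in\{k+1,k+2\}$, there is a liftable bundle of rank $k$ over $\CP^k$ that is stably isomorphic to $H^{\oplus m}$.
\end{lemma}

\begin{proof}
For $m=k+1$, take $T\CP^k$. For $m=k+2$, let $v$ be the holomorphic vector field on $\CP^{k+1}$ generating the flow
\[
[z_0:z_1:\dots:z_{k+1}]\longmapsto[z_0:e^{t}z_1:\dots:e^{(k+1)t}z_{k+1}].
\]
Its zeros are the eigenlines of $\mathrm{diag}(0,1,\dots,k+1)$, that is, the coordinate points. On their complement $U$, the transverse coordinates of holomorphic flow boxes define a $\Gam{k}$-structure with normal bundle $TU/\C v$. The hyperplane $z_0+\dots+z_{k+1}=0$ is a copy of $\CP^k$ inside $U$. The restriction $N$ of $TU/\C v$ to this hyperplane is liftable, and $N\oplus\uC\cong T\CP^{k+1}|_{\CP^k}$ is stably isomorphic to $H^{\oplus(k+2)}$.
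\end{proof}

Let $BU=\varinjlim\BGL{n}$. For a complex vector bundle $E$ over a closed oriented manifold $X$, write $[X,E]\in H_*(BU;\Z)$ for the image of the fundamental class under the stable classifying map. Whitney sum makes $H_*(BU;\Z)$ a ring in which $[X,E]\,[Y,F]=[X\times Y,E\times F]$. We need two standard facts \cite[Part II, \S 4]{Adams}: this ring is $\Z[b_1,b_2,\dots]$, where $b_k=[\CP^k,H]$, and $H_*(\BGL{n};\Z)$ injects into it. Put $b_0=1$.

\begin{proof}[Proof of Theorem \ref{Surj}]
Let $R_k\subseteq H_{2k}(BU;\Z)$ be the subgroup generated by the classes $[X,E]$ with $\dim X=2k$ and $E$ liftable of rank $k$. Then $R_0=\Z$, and $R_jR_k\subseteq R_{j+k}$ by Lemma \ref{Closure}. We show by induction that $b_k\in R_k$.

Let $k\geq1$. The diagonal $\CP^k\to(\CP^k)^m$ pulls every monomial of degree $k$ in the hyperplane classes back to the generator of $H^{2k}(\CP^k;\Z)$. It therefore sends $[\CP^k]$ to the sum of all classes $[\CP^{i_1}\times\dots\times\CP^{i_m}]$ with $i_1+\dots+i_m=k$. It also pulls $H\times\dots\times H$ back to $H^{\oplus m}$. Hence
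\[
[\CP^k,H^{\oplus m}]=\sum_{i_1+\dots+i_m=k}b_{i_1}\cdots b_{i_m}\equiv m\,b_k \pmod{R_k},
\]
because each term with at least two positive indices lies in $R_k$ by induction. By Lemma \ref{Flow}, the left side belongs to $R_k$ for $m=k+1$ and for $m=k+2$. Subtracting gives $b_k\in R_k$.

It follows that $R_k=H_{2k}(BU;\Z)$ for every $k$. If $k\leq n$ and $E$ is liftable of rank $k$, then $E\oplus\uC^{\,n-k}$ is liftable of rank $n$. So the composite
\[
H_{2k}(B\Gam{n};\Z)\longrightarrow H_{2k}(\BGL{n};\Z)\longrightarrow H_{2k}(BU;\Z)
\]
is onto. The second map is injective, so the first is onto. In odd degrees the homology of $\BGL{n}$ is zero, and there is nothing to prove.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adachi1}
M. Adachi, \emph{A note on complex structures on open manifolds}, J. Math. Kyoto Univ. \textbf{17} (1977), 35--46.

\bibitem{Adachi2}
M. Adachi, \emph{Construction of complex structures on open manifolds}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{55} (1979), 222--224.

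\bibitem{Adams}
J. F. Adams, \emph{Stable Homotopy and Generalised Homology}, University of Chicago Press, 1974.

\bibitem{Bott}
R. Bott, \emph{On topological obstructions to integrability}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome 1, Gauthier-Villars, 1971, 27--36.

\bibitem{Gromov}
M. L. Gromov, \emph{Convex integration of differential relations. I}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{37} (1973), 329--343.

\bibitem{Haefliger}
A. Haefliger, \emph{Homotopy and integrability}, Manifolds--Amsterdam 1970, Lecture Notes in Math. \textbf{197}, Springer, 1971, 133--163.

\bibitem{Hurder}
S. Hurder, \emph{Independent rigid secondary classes for holomorphic foliations}, Invent. Math. \textbf{66} (1982), 313--323.

\bibitem{JL}
H. Jacobowitz and P. Landweber, \emph{CR structures on open manifolds}, Proc. Amer. Math. Soc. \textbf{144} (2016), 235--248; arXiv:1405.1746.

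\bibitem{Landweber}
P. S. Landweber, \emph{Complex structures on open manifolds}, Topology \textbf{13} (1974), 69--75.

\bibitem{MS}
J. W. Milnor and J. D. Stasheff, \emph{Characteristic Classes}, Annals of Mathematics Studies \textbf{76}, Princeton University Press, 1974.

\bibitem{Phillips}
A. Phillips, \emph{Submersions of open manifolds}, Topology \textbf{6} (1967), 171--206.

\bibitem{Samuelsen}
F. Samuelsen, \emph{On the homology of $B\Gamma_n^{\mathbb{C}}$ and its application to complex structures on open manifolds}, arXiv:2504.10610 (2025).

\bibitem{Whitehead}
G. W. Whitehead, \emph{Elements of Homotopy Theory}, Graduate Texts in Mathematics \textbf{61}, Springer, 1978.

\end{thebibliography}

\end{document}
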